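\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Steadiness of log-concave waves]{Decay and steadiness of log-concave solutions to equations of Whitham type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q53, 35B53, 35C08, 35B40, 45K05}
\keywords{Nonlocal equation; solitary waves; Liouville theorem; Lyapunov functional.}

\begin{abstract}
We prove a Liouville theorem for the time-dependent Whitham equation: a bounded weak solution whose profile is integrable and log-concave at all times is a solitary wave. No smallness, smoothness, compactness or closeness to a known wave is assumed, and the theorem holds for an arbitrary nonlinearity and a general class of monotone kernels. The proof rests on a sharp lower bound for the tails and on an exact nonlinear monotonicity formula. We also examine which solitary waves are log-concave.
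\end{abstract}
\maketitle

\section{Introduction}

A localized disturbance of shallow water is expected, unless it breaks, to separate into solitary waves and a dispersing remainder. Behind this expectation lies a rigidity statement: a hump that keeps together forever should not be able to change its form. For the Korteweg--de Vries equation (KdV) this can be read off from the inverse scattering transform. No such tool is known for the model proposed by Whitham \cite{W67}, which in normalized variables reads
\begin{equation}\label{whitham}
u_t+2uu_x+K*u_x=0,\qquad \widehat K(\xi)=m(\xi):=\Big(\frac{\tanh\xi}{\xi}\Big)^{\frac12}.
\end{equation}
Here $u(t,x)$ is the surface elevation and $m$ is the exact phase speed of linear gravity waves.

Bruell, Ehrnstr\"om and Pei \cite{BEP} proved that supercritical solitary waves of \eqref{whitham} decay exponentially, are symmetric, and have a single crest. Following \cite{EHR}, they also obtained a converse: a classical solution which is determined by its initial data and is symmetric at every instant is a traveling wave. Symmetry at every instant is an identity, and it furnishes a second equation for $u$. It is natural to ask whether steadiness already follows from an \emph{inequality} saying that the wave is a single hump.

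\medskip

We answer this question for log-concave humps. The main result, Theorem~\ref{main}, states that \emph{every nonzero bounded weak solution of \eqref{whitham} with bounded mass, whose profile is log-concave for all $t\in\R$, is a solitary wave}. The solution is not assumed to be small, continuous or uniformly localized. The proof uses nothing about solitary waves, not even their existence, and it applies to all equations
\begin{equation}\label{eq}
u_t+\big(f(u)+K*u\big)_x=0
\end{equation}
with $f\in C^1$ and $K$ as in Section~\ref{sec:prelim}. Its core is the identity
\begin{equation}\label{intro-id}
\frac{\mathrm d}{\mathrm dt}\int uu_xv^2\dd x
=\frac12\iint K'(x-y)\big(u_x(x)u(y)-u(x)u_x(y)\big)\big(v(x)-v(y)\big)^2\dd x\dd y,
\end{equation}
where $v=(f(u)+K*u)/u$ is the velocity with which mass is transported. The right-hand side is nonnegative when $u$ is log-concave, and it then vanishes only if all parts of the wave move at the same speed.

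\medskip

Let us place this among earlier results. Small solitary waves of \eqref{whitham} were constructed in \cite{EGW}, and large ones, up to a cusped highest wave, in \cite{TWW,ENW}. Their exact decay rate was found in \cite{Arn}, the kernel was analyzed in \cite{EW}, and wave breaking was proved in \cite{Hur}. Liouville theorems for nondispersive solutions originate in the work of Martel and Merle on generalized KdV equations \cite{MM01,MM08}; see \cite{KM} for the Benjamin--Ono equation and \cite{Fr} for multi-solitons. Outside the integrable cases these theorems concern solutions close to solitons. Results without such closeness include those for defocusing KdV equations \cite{Tao}, for the Camassa--Holm equation with nonnegative momentum \cite{Mol}, and for the mass-critical KdV equation up to the mass of the ground state \cite{crit}. They depend on the algebra of the particular equation, and we know of no earlier result of this kind for \eqref{whitham}.

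The closest ancestor of \eqref{intro-id} is Martel's virial identity \cite{Ma} for generalized KdV equations linearized at a soliton $Q$, in which a dual variable is weighted by $Q'/Q$. In \cite{MM08} that identity is applied to a nonlinear dual variable, with errors that are small near $Q$. We take both the dual variable and the form of the weight from these papers. The new observation is that no error remains if the weight is the logarithmic derivative of the evolving solution itself, and that for a nonlocal equation the outcome is a Dirichlet form with an explicit kernel.

The result falls short of a classification of all nondispersive solutions, which we do not prove. Log-concavity is a true restriction. For the Fornberg--Whitham equation it holds along the entire family of solitary waves, up to and including the peaked one. For \eqref{whitham} we show that it holds for solitary waves of small height and fails for those of speed $c>2/\sqrt\pi$.

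\medskip

Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:decay} we show that a solution which stays nonnegative cannot decay too quickly, and that this makes log-concave weak solutions Lipschitz continuous and uniformly localized. The identity \eqref{intro-id} is proved in Section~\ref{sec:mono}. Section~\ref{sec:steady} contains the main theorem and two consequences: symmetry at only two instants forces a log-concave wave to travel, and a wave that stays log-concave for $t\ge0$ approaches the solitary waves. Section~\ref{sec:examples} treats the log-concavity of solitary waves.

\section{Preliminaries}\label{sec:prelim}

We consider \eqref{eq} with $f\in C^1(\R)$, $f(0)=0$, and with a kernel satisfying:
\begin{itemize}
\item[(K1)] $K$ is even, positive and integrable, and $K\in C^1(0,\infty)$ with $K'<0$;
\item[(K2)] for some $\kappa_*\in(0,\infty]$ the function $\Lambda(\kappa):=\int K(x)e^{\kappa x}\dd x$ is finite on $[0,\kappa_*)$ and tends to infinity as $\kappa\nearrow\kappa_*$.
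\end{itemize}
Since $K$ is even, $\Lambda$ is strictly increasing. By \cite[Section 2]{EW}, the Whitham kernel is even, positive, integrable, completely monotone on $(0,\infty)$, and $O(e^{-\kappa|x|})$ at infinity for each $\kappa<\frac\pi2$. It therefore satisfies (K1) and (K2), with
\[
\kappa_*=\frac\pi2,\qquad \Lambda(\kappa)=m(i\kappa)=\Big(\frac{\tan\kappa}{\kappa}\Big)^{\frac12}.
\]
Another example is the Fornberg--Whitham kernel $\frac12e^{-|x|}$.

\emph{A solution on a time interval $J$ is a bounded function $u\in C(J;L^1_{\mathrm{loc}}(\R))$ with $\sup_{t\in J}\|u(t)\|_{L^1}<\infty$ that satisfies \eqref{eq} in the sense of distributions.} Shocks are allowed, and no entropy condition is imposed. A \emph{solitary wave} is a nonzero solution of the form $\phi(x-ct)$. We write
\[
w:=f(u)+K*u
\]
for the flux. Both $u(t)$ and $w(t)$ are bounded in $L^1(\R)$, so a cut-off argument gives
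\begin{equation}\label{weak}
\int\rho\,u(t)\dd x-\int\rho\,u(s)\dd x=\int_s^t\!\!\int\rho'w\dd x\dd\tau
\end{equation}
for every bounded Lipschitz function $\rho=\rho(x)$. In particular, the mass $M:=\int u\dd x$ is conserved. If $M>0$ and every $u(t)$ has a finite first moment, truncations of $\rho=x$ show that the center of mass $X(t):=M^{-1}\int xu\dd x$ is Lipschitz continuous, with
\begin{equation}\label{center}
X'(t)=\frac1M\int w(t,x)\dd x.
\end{equation}

A function $h\ge0$ is \emph{log-concave} if $\log h\colon\R\to[-\infty,\infty)$ is concave. This allows for compact support and for jumps at the ends of the support. A solution is called log-concave if $u(t)$ is log-concave for each $t\in J$.

\begin{remark}
For a log-concave solution that conserves $\int u^2\dd x$, as classical solutions do, the uniform boundedness required above is automatic; see Lemma~\ref{lem:app}.
\end{remark}

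Replacing $u(t,x)$ by $u(t,x-at)$ changes $f(u)$ into $f(u)+au$. For nonnegative solutions we may and do therefore assume that
\begin{equation}\label{fpos}
f\ge0\quad\text{on the range of }u.
\end{equation}
The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $t$ and $x$, and $A\eqsim B$ means $A\lesssim B\lesssim A$.

\section{Decay of log-concave solutions}\label{sec:decay}

Let $u\ge0$ be a nonzero solution on $\R$ with finite first moments. By \eqref{fpos} and (K2) there is a unique $\delta\in[0,\kappa_*)$ such that
\begin{equation}\label{delta}
\Lambda(\delta)=\bar c:=\sup_{t\in\R}\frac1M\int w(t,x)\dd x.
\end{equation}
For a solitary wave of \eqref{whitham}, $\bar c$ is its speed and $\delta$ is its exact decay rate \cite{Arn}. The following bound is thus sharp. It uses positivity only.

\begin{prop}[Lower bound on the tails]\label{prop:tails}
For every $t_0\in\R$ and $\kappa>\delta$,
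\[
\int e^{\kappa x}u(t_0,x)\dd x=\int e^{-\kappa x}u(t_0,x)\dd x=\infty.
\]
\end{prop}

\begin{proof}
It suffices to consider $\kappa<\kappa_*$. Put $E(t):=\int e^{\kappa x}u(t,x)\dd x$ and suppose that $E(t_0)<\infty$. Use \eqref{weak} with $\rho=\min\{e^{\kappa x},n\}$. Since $u,w\ge0$, monotone convergence yields
\[
E(t_0)=E(t)+\kappa\int_t^{t_0}\!\!\int e^{\kappa x}w\dd x\dd\tau,\qquad t\le t_0.
\]
Hence $E$ is finite and absolutely continuous on $(-\infty,t_0]$. From $w\ge K*u$ we get $E'\ge\kappa\Lambda(\kappa)E$, so that
\[
E(t)\le E(t_0)e^{-\kappa\Lambda(\kappa)(t_0-t)}.
\]
On the other hand, Jensen's inequality and \eqref{center} give
\[
E(t)\ge Me^{\kappa X(t)}\ge Me^{\kappa X(t_0)}e^{-\kappa\bar c(t_0-t)}.
\]
As $\Lambda(\kappa)>\bar c$, these bounds are incompatible for $t\to-\infty$. The second integral is treated by applying the first part to the solution $u(-t,-x)$, which has the same $\bar c$.
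\end{proof}

For a concave function, information on the slope at infinity bounds the slope everywhere. In this way Proposition~\ref{prop:tails} becomes a regularity result.

\begin{thm}[Regularity and exponential decay]\label{thm:decay}
Let $u$ be a nonzero log-concave solution on $\R$. Then $u$ is positive and Lipschitz continuous on $\R^2$, and almost everywhere
\begin{equation}\label{harnack}
|u_x|\le\delta u,\qquad |u_t|+|w|+|w_x|+|w_t|\lesssim u.
\end{equation}
Moreover, $\int u^2\dd x$ is conserved, and for some $\gamma>0$
\begin{equation}\label{twosided}
e^{-\delta|x-X(t)|}\lesssim u(t,x)\lesssim e^{-\gamma|x-X(t)|}\qquad\text{on }\R^2.
\end{equation}
\end{thm}

\begin{proof}
Fix $t$. The first moments are finite by Lemma~\ref{lem:app}, so Proposition~\ref{prop:tails} applies. It shows that the interval $\{u(t)>0\}$ is unbounded in both directions, and hence equal to $\R$. Suppose the concave function $\log u(t)$ had a slope $-\beta<-\delta$ at some point. Then $u(t,x)=O(e^{-\beta x})$ as $x\to\infty$, contradicting Proposition~\ref{prop:tails} with $\kappa\in(\delta,\beta)$. Slopes larger than $\delta$ are excluded in the same way. Thus $|u_x|\le\delta u$.

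It follows that $u(t,x-z)\le e^{\delta|z|}u(t,x)$, and therefore
\begin{equation}\label{Ku}
K*u\le2\Lambda(\delta)u.
\end{equation}
Consequently $w$ and $w_x=f'(u)u_x+K*u_x$ are bounded by a multiple of $u$, and so is $u_t=-w_x$. In particular, $u$ is Lipschitz on $\R^2$. Applying \eqref{Ku} once more to $w_t=f'(u)u_t+K*u_t$ completes \eqref{harnack}.

We may now multiply \eqref{eq} by $u$ and integrate. Since $K$ is even, $\int u\,K*u_x\dd x=0$, and $\int u^2\dd x$ is constant. Lemma~\ref{lem:app} then gives the upper bound in \eqref{twosided}. It also provides a point within a bounded distance of $X(t)$ at which $u(t)\gtrsim1$. The lower bound follows from this and $|u_x|\le\delta u$.
\end{proof}

\section{A monotonicity formula}\label{sec:mono}

Throughout this section $u$ is a nonzero log-concave solution on $\R$. Set
\[
\ell:=\log u,\qquad v:=\frac wu.
\]
By \eqref{harnack}, both functions are Lipschitz on $\R^2$, and $v$ is bounded. Equation \eqref{eq} becomes the continuity equation $u_t+(vu)_x=0$. Suppressing the time variable, define
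\begin{align*}
I&:=\int\ell_xw^2\dd x=\int uu_xv^2\dd x,\\
D&:=\frac12\iint K'(x-y)\big(\ell_x(x)-\ell_x(y)\big)\,u(x)u(y)\,\big(v(x)-v(y)\big)^2\dd x\dd y.
\end{align*}
For $x>y$, both $K'(x-y)$ and $\ell_x(x)-\ell_x(y)$ are nonpositive, and both are odd under exchange of $x$ and $y$. The integrand of $D$ is therefore nonnegative. Since $K$ is monotone and integrable,
\begin{equation}\label{Kprime}
\lim_{z\searrow0}zK(z)=0,\qquad\int|zK'(z)|\dd z=\int K\dd z<\infty,
\end{equation}
and so $D$ is finite.

\begin{thm}[Monotonicity formula]\label{thm:mono}
The function $I$ is bounded on $\R$, and
\[
I(t_2)-I(t_1)=\int_{t_1}^{t_2}D(t)\dd t\qquad\text{for all }t_1<t_2.
\]
\end{thm}

\begin{proof}
Boundedness follows from $|I|\le\delta\|v\|_\infty^2\int u^2\dd x$. When concave functions converge pointwise, their derivatives converge almost everywhere, so $I$ is continuous by dominated convergence.

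For $\chi\in C_c^\infty(\R)$ we have
\[
-\iint\chi'(t)\,\ell_xw^2\dd x\dd t=\iint\chi(t)\big(\ell_x(w^2)_t-\ell_t(w^2)_x\big)\dd x\dd t.
\]
Indeed, with a mollification of $\ell$ in place of $\ell$ this follows from two integrations by parts. One may pass to the limit because $\nabla\ell$ is bounded, while $w^2$ and $\nabla w^2$ decay exponentially in $x$, locally uniformly in $t$. Hence, in the sense of distributions,
\[
I'=2\int v\,(u_xw_t-u_tw_x)\dd x.
\]

Now $u$ and $w$ solve the same linear equation:
\[
u_t=-f'(u)u_x-K*u_x,\qquad w_t=-f'(u)w_x-K*w_x.
\]
The terms with $f'(u)$ therefore cancel in $u_xw_t-u_tw_x$. Writing $d(x,y):=v(y)-v(x)$ and using that $K$ is even, we obtain
\begin{align*}
I'&=2\int v\,\big(w_x\,K*u_x-u_x\,K*w_x\big)\dd x\\
&=2\iint K(x-y)\,u_x(x)\,w_x(y)\,d(x,y)\dd x\dd y.
\end{align*}
Insert $w_x=u_xv+uv_x$. In the contribution of $u_xv$, the factor $K(x-y)u_x(x)u_x(y)$ is symmetric in $x$ and $y$, so $2v(y)d$ may be replaced by its symmetric part $d^2$. In the contribution of $uv_x$ we use $2v_x(y)d=\partial_y(d^2)$. The two terms combine to
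\[
I'=\iint K(x-y)\,u_x(x)\,\partial_y\big[u(y)\,d(x,y)^2\big]\dd y\dd x.
\]
Integrate by parts in $y$ over $|y-x|>\e$ and let $\e\to0$. Since $d^2\lesssim|x-y|$, \eqref{Kprime} shows that the boundary terms vanish and that the new integral converges absolutely. Thus
\[
I'=\iint K'(x-y)\,\ell_x(x)\,u(x)u(y)\,d(x,y)^2\dd x\dd y.
\]
As $K'$ is odd, symmetrization gives $I'=D$.
\end{proof}

The next lemma identifies the states on which $D$ vanishes. Strict concavity of $\ell$ is not needed.

\begin{lem}\label{lem:kernel}
Let $h=e^{\lambda}$ be a positive, integrable, log-concave function and let $V$ be continuous. If
\[
\iint K'(x-y)\big(\lambda'(x)-\lambda'(y)\big)h(x)h(y)\big(V(x)-V(y)\big)^2\dd x\dd y=0,
\]
then $V$ is constant.
\end{lem}

\begin{proof}
The concave function $\lambda$ tends to $-\infty$ at both ends of $\R$. Let $a$ be the smallest point at which it attains its maximum. Then $\lambda'(y)>0\ge\lambda'(x)$ for almost all $y<a<x$. The integrand is nonnegative and $K'(x-y)<0$, so $V(x)=V(y)$ for almost all such pairs. By continuity, $V$ is constant.
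\end{proof}

\section{Steadiness of log-concave waves}\label{sec:steady}

\begin{thm}[Log-concave solutions are traveling]\label{main}
Let $f\in C^1(\R)$ with $f(0)=0$, and let $K$ satisfy \textup{(K1)} and \textup{(K2)}. Then every nonzero log-concave solution of \eqref{eq} on $\R$ is a solitary wave.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:mono}, $I$ is bounded and nondecreasing, and $\int_\R D\dd t<\infty$. We claim that $I(t)\to0$ as $t\to\pm\infty$.

Choose $t_n\to\infty$ with $D(t_n)\to0$, and put
\[
h_n:=u(t_n,\cdot+X(t_n)),\qquad V_n:=v(t_n,\cdot+X(t_n)).
\]
These functions are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge locally uniformly to functions $h$ and $V$. The limit $h$ is log-concave, and it is positive and integrable by \eqref{twosided}. By concavity, $(\log h_n)'\to(\log h)'$ almost everywhere. Fatou's lemma now shows that $h$ and $V$ satisfy the hypothesis of Lemma~\ref{lem:kernel}, so $V$ is constant. By \eqref{harnack}, \eqref{twosided} and dominated convergence,
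\[
I(t_n)\to V^2\int hh'\dd x=0.
\]
The same argument applies to a sequence $t_n\to-\infty$. Since $I$ is monotone, the claim follows.

Thus $I\equiv0$, and $D(t)=0$ for almost every $t$. By Lemma~\ref{lem:kernel} and the continuity of $v$, we have $v(t,x)=c(t)$ on $\R^2$. Then $u_t+c(t)u_x=0$, and each $u(t)$ is a translate of $\phi:=u(0)$. The relation $w=c(t)u$ now reads
\[
c(t)\phi=f(\phi)+K*\phi.
\]
Hence $c$ is constant and $u(t,x)=\phi(x-ct)$.
\end{proof}

\begin{remark}
For the Whitham equation, integration gives $c=1+M^{-1}\int\phi^2\dd x>1$. A log-concave solution is therefore also symmetric, by \cite[Theorem 4.4]{BEP}.
\end{remark}

Theorem~\ref{main} rules out log-concave breathers of any size. Within the log-concave class it also sharpens \cite[Theorem 5.1]{BEP}: two instants of symmetry suffice, and neither smoothness nor uniqueness is required.

\begin{cor}[Symmetry at two instants]
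Let $u$ be a nonzero log-concave solution on $[t_1,t_2]$, where $t_1<t_2$. If $u(t_1)$ and $u(t_2)$ each have an axis of symmetry, then $u$ is a solitary wave.
\end{cor}

\begin{proof}
Let $u(t_2)$ be symmetric about $x=a$. The function $u(2t_2-t,2a-x)$ is a solution on $[t_2,2t_2-t_1]$ and agrees with $u$ at $t=t_2$. It thus extends $u$ to a log-concave solution which is again symmetric at its final time. Repeated reflection in both directions extends $u$ to $\R$ with unchanged bounds in $L^1$ and $L^\infty$, and Theorem~\ref{main} applies.
\end{proof}

\begin{cor}[Convergence to solitary waves]
Let $u$ be a log-concave solution on $[0,\infty)$ with $\inf_{t\ge0}\int u^2\dd x>0$, and let $\mathcal S$ be the set of log-concave solitary-wave profiles of mass $M$. Then $\mathcal S$ is nonempty, and
\[
\lim_{t\to\infty}\ \inf_{\phi\in\mathcal S}\|u(t)-\phi\|_{L^1}=0.
\]
\end{cor}

\begin{proof}
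Let $t_n\to\infty$ and $u_n(t,x):=u(t_n+t,x+X(t_n))$. By Lemma~\ref{lem:app} and \eqref{center}, the functions $u_n(t)$ decay exponentially, uniformly in $n$ and locally uniformly in $t$. Their total variation is at most $2\|u\|_\infty$. The fluxes then have bounded variation as well, so $\|u_n(t)-u_n(s)\|_{L^1}\lesssim|t-s|$.

By the theorems of Helly and Arzel\`a--Ascoli, a subsequence converges in $C([-T,T];L^1)$ for every $T$. The limit is a solution on $\R$ of mass $M$. It is log-concave, because the pointwise lower limit of log-concave functions is log-concave. By Theorem~\ref{main}, its profile at $t=0$ lies in $\mathcal S$. Since $\mathcal S$ is invariant under translations and the sequence $t_n$ was arbitrary, the assertion follows.
\end{proof}

\section{Log-concavity of solitary waves}\label{sec:examples}

We finally ask which solitary waves occur in Theorem~\ref{main}. Here $f(u)=u^2$, so that a profile of speed $c>1$ satisfies
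\begin{equation}\label{steady}
c\phi-K*\phi=\phi^2.
\end{equation}

\subsection{The Fornberg--Whitham kernel}
For $K=\frac12e^{-|x|}$ there is a family of even, single-crested solitary waves with $1<c\le\frac43$ and $0<\phi\le\frac c2$. It ends at the peaked wave $\frac23e^{-|x|/2}$, see \cite{W67,FW}. All these waves are log-concave. Indeed, $\psi:=c\phi-\phi^2$ satisfies $\psi''=\psi-\phi$, and hence $(\psi')^2=\psi^2-c\phi^2+\frac43\phi^3$. With $s:=c-2\phi$ this becomes
\[
\Big(\frac{\phi'}{\phi}\Big)^2=\frac14-(4-3c)\Big(\frac1{6s}+\frac c{12s^2}\Big).
\]
The right-hand side is nondecreasing in $s$, and $s$ increases with the distance from the crest.

\subsection{The Whitham kernel}
Now let $K$ be as in \eqref{whitham}. By \cite{BEP}, see also \cite{Arn}, a nonzero continuous solution of \eqref{steady} with $c>1$ that vanishes at infinity is positive and exponentially decaying, and after a translation it is even and decreasing on $(0,\infty)$. We consider such profiles. They exist with arbitrarily small height \cite{EGW,ENW}. As in \eqref{delta}, let $\delta\in(0,\frac\pi2)$ be given by $\Lambda(\delta)=c$, and set $b:=2\delta/\Lambda'(\delta)$.

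\begin{lem}\label{lem:resolvent}
One has
\begin{equation}\label{split}
\phi=g+R*\phi^2,\qquad g:=\frac b{2\delta}\,e^{-\delta|\cdot|}*\phi^2.
\end{equation}
Here $R$ is the sum of a point mass $1/c$ at the origin and a function $\int e^{-\kappa|x|}\dd\sigma(\kappa)$, where $\sigma$ is a positive measure whose support has least element $\frac\pi2$. The integral $\int e^{\kappa|x|}\dd R$ is finite for all $\kappa<\frac\pi2$. As $c\searrow1$, one has $b\to6$, and $\int e^{|x|}\dd R$ stays bounded.
\end{lem}

\begin{proof}
Recall that a nonnegative function on $(0,\infty)$ is a Stieltjes function if and only if it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with nonpositive imaginary part in the upper half-plane \cite[Chapter 7]{SSV}. The function $n(z):=m(\sqrt z)$ is of this kind \cite[Section 2]{EW}. Since $n\le1<c$ on $(0,\infty)$, so is $1/(c-n)$. The latter tends to $1/c$ at infinity. It continues meromorphically across $(-\frac{\pi^2}4,0]$, where its only pole is at $-\delta^2$, with residue $b$. Its Stieltjes representation is therefore
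\[
\frac1{c-n(z)}=\frac1c+\frac b{z+\delta^2}+\int_{[\pi/2,\infty)}\frac{2\kappa}{z+\kappa^2}\dd\sigma(\kappa)
\]
with $\sigma\ge0$. Setting $z=\xi^2$ and inverting the Fourier transform in \eqref{steady} gives \eqref{split}, and the exponential moments of order less than $\frac\pi2$ are finite.

If $\frac\pi2$ were not in the support of $\sigma$, then $n$ would be meromorphic near $-\frac{\pi^2}4$. This is impossible, since $n^2$ has a simple pole there. Finally, $\Lambda(\kappa)=1+\frac16\kappa^2+O(\kappa^4)$ gives $b\to6$. For $\delta<1$, the choice $z=-1$ gives
\[
\int e^{|x|}\dd R\le2\int e^x\dd R=\frac2{c-\Lambda(1)}+\frac{2b}{1-\delta^2},
\]
which stays bounded as $c\searrow1$.
\end{proof}

\begin{prop}
There is $\e_0>0$ such that every solitary wave as above with $\sup\phi<\e_0$ is log-concave. No solitary wave with $c>2/\sqrt\pi$ is log-concave.
\end{prop}

\begin{proof}
Let $\e:=\sup\phi$ be small. In this part of the proof, constants do not depend on $\phi$. Integrating \eqref{steady} gives $c-1\le\e$, so $\delta^2\lesssim\e$. We have
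\[
0<g\le\phi,\qquad|g'|\le\delta g,\qquad g''=\delta^2g-b\phi^2.
\]
Once $2\delta\le1$, Lemma~\ref{lem:resolvent} yields $R*g\lesssim g$ and $R*g^2\lesssim g^2$. By iteration, a bounded function $h\ge0$ with $h\le Ag+2\e R*h$ thus satisfies $h\le2Ag$.

Taking difference quotients in \eqref{split}, and absorbing the term of size $\e$, shows first that $\phi$ and then that $\phi'$ is Lipschitz. We apply the preceding observation in turn to \eqref{split} and to
\[
\phi'=g'+2R*(\phi\phi'),\qquad\phi''=g''+2R*\big(\phi\phi''+(\phi')^2\big).
\]
This gives $\phi\le2g$, $|\phi'|\le2\delta g$ and $|\phi''|\lesssim\e g$. Consequently,
\[
|\phi''-\delta^2\phi+b\phi^2|=\big|R*\big((\phi^2)''-\delta^2\phi^2\big)\big|\lesssim\e R*g^2\lesssim\e\phi^2.
\]
For small $\e$ we thus have $\phi''=\delta^2\phi-q\phi^2$ with $5\le q(x)\le7$. Multiplying by $\phi'$ and integrating over $(x,\infty)$, where $x>0$, we find
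\[
\phi'(x)^2=\delta^2\phi(x)^2-2\int_x^\infty q\phi^2|\phi'|\dd y\ge\delta^2\phi(x)^2-\tfrac{14}3\phi(x)^3.
\]
Hence $\phi\phi''-(\phi')^2\le-\frac13\phi^3$ almost everywhere, and $\phi$ is log-concave.

Next let $c>2/\sqrt\pi=\Lambda(\frac\pi4)$, so that $2\delta>\frac\pi2$, and suppose that $\phi$ is log-concave. By \eqref{harnack}, $e^{\delta x}\phi(x)$ is nondecreasing, and $-\phi'/\phi$ increases to a limit $\kappa\in(0,\delta]$. Divide \eqref{steady} by $\phi(x)$ and let $x\to\infty$. Dominated convergence gives $c=\Lambda(\kappa)$, that is, $\kappa=\delta$.

Fix $\frac\pi2<\beta'<\beta<2\delta$. Then $\phi^2\lesssim e^{-\beta|x|}$. With $a:=\frac b{2\delta}\int e^{\delta y}\phi^2\dd y$, we have for $x\to\infty$
\[
g(x)=ae^{-\delta x}+O(e^{-\beta x}),\qquad e^{-\beta'x}\lesssim R*\phi^2(x)=o(e^{-\delta x}).
\]
The lower bound holds because $\sigma([\frac\pi2,\beta'])>0$. By \eqref{split}, $e^{\delta x}\phi(x)$ tends to $a$ and exceeds $a$ for large $x$. This contradicts its monotonicity.
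\end{proof}

\begin{remark}
Together with Theorem~\ref{main}, this shows that a solution of \eqref{whitham} on $\R$ cannot be log-concave at all times if $\int u^2\dd x>(2/\sqrt\pi-1)\int u\dd x$ at one time.
\end{remark}

\appendix
\section{}

The following facts about log-concave functions are standard. We include the proof for completeness.

\begin{lem}\label{lem:app}
Let $h$ be bounded, integrable and log-concave. Put $M:=\int h\dd x>0$, $P:=\int h^2\dd x$ and $A:=\sup h$. Then $h$ has a center of mass $X$, and
\[
A\eqsim\frac PM,\qquad h(x)\lesssim A\exp\Big(-\frac{A|x-X|}{4eM}\Big).
\]
Any point $x_0$ with $h(x_0)\ge A/2$ satisfies $|x_0-X|\lesssim M/A$. All implied constants are absolute.
\end{lem}

\begin{proof}
Let $r:=4eM/A$. The set $\{h\ge A/(2e)\}$ is an interval which contains $x_0$ and has length at most $r/2$. Thus $h(x_0\pm r)\le h(x_0)/e$, and concavity of $\log h$ gives
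\[
h(x)\le Ae^{1-|x-x_0|/r}\qquad\text{for all }x\in\R.
\]
It follows that the first moment is finite and that $|X-x_0|\le2eAr^2/M=8e^2r$. This proves the pointwise bound and the last assertion.

The same estimate shows that at least half of the mass lies within a distance $Cr$ of $x_0$, with $C$ absolute. By the Cauchy--Schwarz inequality, $P\gtrsim M^2/r\eqsim AM$. The reverse bound $P\le AM$ is immediate.
\end{proof}

\end{document}
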